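\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\def\R{{\mathbb R}}
\def\K{{\mathbb K}}
\def\E{{\mathbb E}}
\def\bP{{\mathbb P}}
\def\LL{{\mathcal L}}
\def\bL{\bar{\mathcal L}}
\def\JJ{{\mathcal J}}
\def\EE{{\mathcal E}}
\def\MM{{\mathcal M}}
\def\1{{\bf 1}}
\def\eps{\varepsilon}
\def\loc{{\rm loc}}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator*{\essinf}{ess\,inf}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Dirichlet problem for diffusions with jumps\\ of finite variation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

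\begin{abstract}
We consider the operator
$$
\LL u(x)=\frac12{\rm div}(A\nabla u)(x)+b(x)\cdot\nabla u(x)+\int_{\R^d}(u(y)-u(x))J(x,dy),
$$
where $A$ is measurable, bounded and uniformly elliptic and $|b|^2$ belongs to the Kato class $\K_d$.
The kernel $J$ may be infinite, singular and non-symmetric. We assume only that
$\big(\int(1\wedge|x-y|)^\theta J(x,dy)\big)^{2/(2-\theta)}$ is in $\K_d$ for some $\theta\in[0,1]$.
We construct the Hunt process generated by $\LL$ and prove that its exit distribution solves the
Dirichlet problem, continuously up to the boundary, on every bounded domain that is regular for the Laplacian.
The solution is unique in an explicit class of admissible functions.
For $\theta=0$ every bounded function is admissible, and this is a theorem of Chen and Peng.
Examples in dimensions $d\ge2$ show that admissibility cannot be dropped for any $\theta>0$
and that the exponent $2/(2-\theta)$ cannot be lowered.
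\end{abstract}

\section{Introduction}

The use of Markov processes in boundary value problems goes back to Kakutani \cite{Ka}. He wrote the harmonic
function with boundary values $\varphi$ on a planar domain as the mean of $\varphi$ at the exit point of
Brownian motion. His formula remains true for operators with rough coefficients. Let $d\ge1$ and
\begin{equation}\label{e:L0}
\bL:=\tfrac12{\rm div}(A(x)\nabla),\qquad \LL^0:=\bL+b(x)\cdot\nabla .
\end{equation}
Here $A$ is a measurable symmetric matrix-valued function with $\lambda^{-1}I\le A\le\lambda I$ for some
$\lambda\ge1$, and $|b|^2$ is in the Kato class $\K_d$ (Definition \ref{D:Kato}).
By a {\it regular domain} we mean a connected open set all of whose boundary points are regular for $\Delta$.
Chen and Zhao \cite{CZ1} constructed a conservative diffusion $X^0$ with generator $\LL^0$ and used it to solve the
Dirichlet problem for $\LL^0$ on bounded regular domains.

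Now let $J(x,dy)$ be a kernel on $\R^d$ with $J(x,\{x\})=0$, and put
\begin{equation}\label{e:L}
\LL:=\LL^0+\JJ,\qquad \JJ u(x):=\int_{\R^d}(u(y)-u(x))J(x,dy).
\end{equation}
Because of the jumps, the data are prescribed on the whole complement of the domain:
\begin{equation}\label{e:DP}
\LL u=0\ \hbox{ in }D\qquad\hbox{with}\qquad u=\varphi\ \hbox{ on }D^c .
\end{equation}
Chen and Peng \cite{CP} studied \eqref{e:DP} with no symmetry or absolute continuity assumption on $J$, under the
condition that the total jump rate $J(x,\R^d)$ is in $\K_d$. The process $X$ generated by $\LL$ then jumps
finitely often in bounded time intervals. By decomposing at the first jump, they proved \cite[Theorem 3.4]{CP} that
$\E_x[\varphi(X_{\tau_D})]$ is the only continuous weak solution of \eqref{e:DP} when $D$ is a bounded regular domain
and $\varphi\in C_b(D^c)$. Throughout, $\tau_D:=\inf\{t\ge0:X_t\notin D\}$, and $C_b$ denotes bounded continuous functions.

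This paper removes the finiteness of the jump rate and still imposes no structure on $J$.
We assume that for some $\theta\in[0,1]$,
\begin{equation}\label{e:H}
V(x):=\int_{\R^d}(1\wedge|x-y|)^\theta J(x,dy)\quad\hbox{is finite and}\quad V^{2/(2-\theta)}\in\K_d .
\tag{H$_\theta$}
\end{equation}
For $\theta=0$ this is the assumption of \cite{CP}. For $\theta=1$ it asks of the first moment of the jumps
exactly what is asked of the drift. In particular, it allows every kernel with
$\sup_x\int(1\wedge|x-y|)J(x,dy)<\infty$.

When $\theta>0$ there may be no first jump, and even the meaning of $\JJ u$ is in doubt.
Since $A$ is merely measurable, $\bL$-harmonic functions need not be H\"older continuous of order $\theta$; see \cite{Me}.
Sobolev regularity does not control $\JJ u$ either, since $J$ may send every point, at every scale, into a
polar set on which $u$ has spikes. Two questions arise.
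\begin{enumerate}
\item[(i)] Does $\LL$ determine a Markov process?
\item[(ii)] Is \eqref{e:DP} solvable on every bounded regular domain, and in which class is the solution unique?
\end{enumerate}

Our answers are as follows. We call $u$ {\it admissible} if locally
$|u(y)-u(x)|\le C\,w(x)^{\theta/2}|x-y|^\theta$ for a weight $w$ as in Definition \ref{D:adm}.
Bounded functions that are locally $\theta$-H\"older continuous are admissible.
\begin{enumerate}
\item[(i)] Theorem \ref{T:process} shows that there is exactly one Hunt process $X$ whose resolvent gives admissible
weak solutions of $(\alpha-\LL)u=f$. It is conservative. It is the weak limit, as $\delta\to0$, of the processes
obtained by deleting from $J$ the jumps shorter than $\delta$.

\item[(ii)] Theorem \ref{T:main}, our main result, shows that for every bounded regular domain $D$ and
$\varphi\in C_b(D^c)$, the function $\E_x[\varphi(X_{\tau_D})]$ is continuous on $\R^d$ and is the only admissible weak
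solution of \eqref{e:DP}. For $\theta=0$ this is \cite[Theorem 3.4]{CP}. For $\theta>0$ the solution is also
locally H\"older continuous in $D$.

\item[(iii)] The formulation is sharp in three respects. For $d\ge2$ and every $\theta>0$, uniqueness among all
continuous weak solutions can fail, even with $\LL^0=\frac12\Delta$ and $V\le1$ (Example \ref{E:1}).
For $d\ge 2$, the theorem is false with any smaller exponent in place of $2/(2-\theta)$ (Example \ref{E:2}).
For operators in the uncompensated form \eqref{e:L}, it does not extend to $\theta>1$ (Example \ref{E:3}).
\end{enumerate}

The earlier results on infinite kernels that we know of need more structure in the jumps or a different
diffusion part. Chen and Kumagai \cite{CK} treat measurable $A$ with symmetric jump densities of stable type.
Sun \cite{Su1,Su2} solves \eqref{e:DP} on Lipschitz domains for $\Delta+a\Delta^{\alpha/2}$ with singular lower order terms.
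A study of infinite symmetric kernels is announced in \cite{CP}.
Symmetry permits jumps of any order below two, so those settings are not contained in ours.
Closest to the present work, after \cite{CP}, is that of K\"uhn and Kunze \cite[Theorem 1.1]{KK}. They perturb a Feller generator
by an arbitrary kernel with bounded $V$, provided that $C_c^\infty$ is a core and the unperturbed semigroup regularizes
into $C^\rho$ for some $\rho>\theta$. Neither property holds for \eqref{e:L0} in general.
For operators in non-divergence form with measurable coefficients and general L\'evy kernels, Chen and Meng \cite{CM}
recently proved a priori H\"older estimates, taking the existence of the process as a hypothesis.
Bandini and Russo \cite{BR} treat one-dimensional martingale problems with distributional drift, for kernels that are
continuous in total variation.

The main new step is Theorem \ref{T:key}. It bounds the upward difference quotients of a subsolution, taken over
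{\it all} possible targets of a jump, independently of the truncation level $\delta$.
The proof is an induction on the scale: the estimate for $(u-u(z))^+$ on small balls around $z$ yields the estimate for $u$
on a larger ball. Several of its tools are borrowed. The use of Kato class potentials in local estimates comes from
\cite{AS,CFG}, the pointwise Sobolev inequality is as in \cite{BH}, and the weighted maximal inequality is from \cite{FS}.
The absorption over sub-balls is a device of Simon \cite{Si}. Tail terms are standard for non-local equations
(see \cite{DKP}), and approximation of the perturbation is also used in \cite{KK}.

Section \ref{S:2} contains the definitions and the estimates for truncated kernels. The process is constructed in
Section \ref{S:3}. Section \ref{S:4} solves the Dirichlet problem and ends with the examples.

\section{Estimates for truncated jump kernels}\label{S:2}

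For an open ball $B$, we write $r_B$ for its radius, $tB$ for the concentric ball of radius $tr_B$, and
$\langle f\rangle_B$ for the mean of $f$ over $B$. Constants $C,C_1,C_2$ depend only on $d,\lambda,\theta$.
Constants $C_*$ may also depend on $b$, $J$ and other fixed data, but never on the truncation level $\delta$.

\begin{defn}\label{D:Kato}
The Kato class $\K_d$ consists of the Borel functions $f$ such that
$\sup_x\E_x\int_0^t|f(Z_s)|ds\to0$ as $t\to0$, where $Z$ is Brownian motion on $\R^d$.
\end{defn}

Let $k(z)$ be $1$ if $d=1$, $1+\log^+(1/|z|)$ if $d=2$, and $1\vee|z|^{2-d}$ if $d\ge3$.
Put $k_r(z):=r^{2-d}k(z/r)$ and
$$
[f]_B:=\sup_{y\in\R^d}\int_Bk_{r_B}(y-z)|f(z)|dz .
$$
As $k$ is radially non-increasing, it is enough to take $y\in\overline B$. We use the following properties.
\begin{itemize}
\item[(K1)] The H\"older and Minkowski inequalities hold for $[\,\cdot\,]_B$. Moreover $[1]_B=c_dr_B^2$ and
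$r_B^{2-d}\int_B|f|\le[f]_B$.
\item[(K2)] If $B'\subset B$, then $[f]_{B'}\le C[f]_B$. If balls $B_i$ of radius $r_B/8$ cover $B$, then
$[f]_B\le C\sum_i[f]_{B_i}$.
\item[(K3)] Let $f\in\K_d$. Then $\sup_{r_B\le r}[f]_B$ is finite and tends to $0$ with $r$. If $|f_n|\le|f|$, $f_n\to0$ a.e.,
and the $f_n$ vanish off a fixed bounded set, then $\sup_{r_B\le1}[f_n]_B\to0$.
\end{itemize}
The first two follow from the form of $k$. The third follows from the analytic description of $\K_d$ in \cite{AS,ChZ}:
its members are uniformly locally integrable, and for $d\ge2$ they satisfy
$\sup_y\int_{B(y,\eps)}k(y-z)|f(z)|dz\to0$ as $\eps\to0$. For the assertion on $f_n$, note that $f_n\to0$ in $L^1$ and,
if $d\ge 2$, split the integral at $|y-z|=\eps$.

Set $\EE(u,\psi):=\frac12\int A\nabla u\cdot\nabla\psi\,dx$.

\begin{defn}\label{D:weak}
Let $D$ be open and $f\in L^1_\loc(D)$. We write $\LL u\ge-f$ in $D$ if $u\in C_b(\R^d)\cap W^{1,2}_\loc(D)$, the function
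$x\mapsto\int|u(y)-u(x)|J(x,dy)$ is in $L^1_\loc(D)$, and
$$
\EE(u,\psi)\le\int_D(b\cdot\nabla u+\JJ u+f)\psi\,dx\qquad\hbox{for all }0\le\psi\in C^1_c(D).
$$
If equality holds for all such $\psi$, then $u$ is a {\it weak solution} of $\LL u=-f$ in $D$.
For the local operators $\bL$ and $\LL^0$ we require only $u\in W^{1,2}_\loc(D)$.
\end{defn}

\begin{defn}\label{D:adm}
(i) Let $\Lambda\ge1$. A {\it $\Lambda$-weight} on a ball $U$ is an a.e.\ finite function $w\ge0$ such that
$$
[w]_B\le\Lambda\,r_B^2\,\essinf_Bw\qquad\hbox{for every ball }B\subset U .
$$
(ii) A bounded function $u$ on $\R^d$ is {\it admissible} in an open set $D$ if every point of $D$ lies in a ball $U$
on which, for some constants $N,\Lambda$ and some $\Lambda$-weight $w$,
$$
|u(y)-u(x)|\le N\,w(x)^{\theta/2}|x-y|^\theta\qquad\hbox{for a.e.\ }x\in U\hbox{ and all }y\in\R^d .
$$
\end{defn}

Non-negative constants are $\Lambda_0$-weights with $\Lambda_0:=c_d\vee1$. An unbounded example is $|x|^{-s}$ with
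$0<s<2\wedge d$. Sums and positive multiples of $\Lambda$-weights are $\Lambda$-weights, so the admissible functions form a
vector space. If $\theta=0$, it contains every bounded function.

\smallskip

We begin with finite kernels. We quote the following from \cite[Theorem 1.1 and Section 5]{CZ1} and the proof of
\cite[Theorem 3.2]{CZ2}; these results are used in the same way in \cite[Section 3]{CP}.
Let $D$ be a bounded regular domain, $0\le\kappa\in\K_d$, $g\in\K_d$ and $\varphi\in C(\partial D)$. Put
$e_\kappa(t):=\exp(-\int_0^t\kappa(X^0_s)ds)$. Then $\E_x\int_0^{\tau_D}|g(X^0_s)|ds$ is bounded in $x$, and
\begin{equation}\label{e:CZ}
v(x):=\E_x\Big[e_\kappa(\tau_D)\varphi(X^0_{\tau_D})+\int_0^{\tau_D}e_\kappa(s)g(X^0_s)ds\Big]
\end{equation}
is the only weak solution of $(\kappa-\LL^0)v=g$ in $D$ that is continuous on $\overline D$ and equals $\varphi$ on $\partial D$.

Suppose that $\kappa:=J(\cdot,\R^d)\in\K_d$. Kill $X^0$ at rate $\kappa$, restart it with law $J(x,\cdot)/\kappa(x)$ if it
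dies at $x$, and repeat. This produces a conservative Hunt process $X$; see \cite{INW} and \cite[Theorem 2.5(i)]{CP}.
The next result is \cite[Theorem 3.4]{CP} with a discount factor and a source term.

\begin{prop}\label{P:finite}
Let $J(\cdot,\R^d)\in\K_d$. Let $D$ be a bounded regular domain, $\alpha\ge0$, $f\in C_b(\R^d)$ and $\varphi\in C_b(D^c)$.
Then $\E_x\tau_D$ is bounded, and
$$
u(x):=\E_x\Big[e^{-\alpha\tau_D}\varphi(X_{\tau_D})+\int_0^{\tau_D}e^{-\alpha s}f(X_s)ds\Big]
$$
is the only weak solution of $(\alpha-\LL)u=f$ in $D$ with $u=\varphi$ on $D^c$.
\end{prop}

\begin{proof}
The probability of leaving $D$ before the first jump is $\E_x[e_\kappa(\tau_D)]$, computed for $X^0$.
By Jensen's inequality it is at least some $c>0$ independent of $x$. So the number of jumps before $\tau_D$ has a
geometric tail, and $\E_x\tau_D$ and $u$ are bounded. By the strong Markov property at the first jump, $u$ is given on
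$\overline D$ by \eqref{e:CZ} with $\kappa+\alpha$ in place of $\kappa$ and $g=f+\int u(y)J(\cdot,dy)\in\K_d$.
Hence $u$ is a weak solution. The difference $v$ of two solutions is given by the same formula with $\varphi=0$ and
$|g|\le\kappa\|v\|_\infty$. Thus $\|v\|_\infty\le(1-c)\|v\|_\infty$, and $v=0$.
\end{proof}

From now on, unless stated otherwise, \eqref{e:H} holds with $\theta\in(0,1]$. Put
$$
p:=\frac2{2-\theta},\qquad q:=\frac2\theta,\qquad\omega(s):=(1\wedge s)^\theta,\qquad
\eta(r):=\sup_{r_B\le r}\Big([V^p]_B^{1/p}+[|b|^2]_B^{1/2}\Big).
$$
Then $1/p+1/q=1$, and $\eta(0+)=0$ by (K3). For $\delta\in(0,1)$ let $J_\delta(x,dy):=\1_{\{|x-y|\ge\delta\}}J(x,dy)$,
with operators $\JJ_\delta$ and $\LL_\delta:=\LL^0+\JJ_\delta$. Since $J_\delta(\cdot,\R^d)\le\delta^{-\theta}(1+V^p)$,
Proposition \ref{P:finite} applies to $\LL_\delta$. We denote the laws of the corresponding process by $\bP^\delta_x$.

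Let $G_B$ be the Green function of $\bL$ in a ball $B$ of radius $r$. It is classical \cite{LSW,Ar} that
\begin{equation}\label{e:Green}
G_B(y,z)\le Ck_r(y-z)\ \hbox{ on }B\times B,\qquad
G_B(y,z)\ge C^{-1}k_r(y-z)\ \hbox{ on }\tfrac12B\times\tfrac12B .
\end{equation}
Hence, if $[g]_B<\infty$, then $|G_Bg|\le C[g]_B$ and $\int_B|g|\,G_B|g|<\infty$. In particular $G_Bg\in W^{1,2}_0(B)$ and
$\bL G_Bg=-g$. Let $\gamma_0=\gamma_0(d,\lambda)\in(0,1]$ be the De Giorgi--Nash exponent for $\bL$-harmonic functions.

\begin{lemma}\label{L:local}
There is $c_0=c_0(d,\lambda)\in(0,1/2)$ such that the following hold whenever $v\in C(\overline B)\cap W^{1,2}(B)$ and $[g]_B<\infty$.
\begin{itemize}
\item[\rm(i)] If $v\ge0$ and $\bL v\ge-g$ in $B$, then $\sup_{\frac12B}v\le C\langle v\rangle_B+C[g]_B$.
\item[\rm(ii)] If $0\le v\le m$ and $\bL v\ge-g$ in $B$, and $v$ vanishes on a ball of radius $r_B/6$ inside $\frac12B$, then
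$\sup_{\frac12B}v\le(1-2c_0)m+C[g]_B$.
\item[\rm(iii)] If $\bL v=-g$ in $B$, then $\osc_{\eps B}v\le C\eps^{\gamma_0}\osc_Bv+C[g]_B$ for $0<\eps<1$.
\item[\rm(iv)] If $\LL^0v\ge-g$ in $B$ and $[|b|^2]_B\le1$, then $[|\nabla v|^2]_{\frac12B}^{1/2}\le C(\osc_Bv+[g]_B)$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $v-G_B|g|$ in (i) is an $\bL$-subsolution, $m-v+G_B|g|$ in (ii) is a non-negative supersolution, and
$v-G_Bg$ in (iii) is $\bL$-harmonic. Apply to them, respectively, the local maximum principle, the weak Harnack inequality
and the oscillation estimate of De Giorgi, Nash and Moser \cite[Chapter 4]{HL}.

For (iv) we may assume $0\le v\le m:=\osc_Bv$. Let $\phi$ be a bounded probability density on $\frac12B$ and $\psi:=G_B\phi$.
Let $h$ be the $\bL$-harmonic function with $v^2-h\in W^{1,2}_0(B)$. Then $0\le h\le m^2$, so
$\EE(v^2,\psi)=\int(v^2-h)\phi\ge-m^2$. Since $b\cdot\nabla v+g\in L^1(B)$, we may use the bounded function
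$v\psi\in W^{1,2}_0(B)$ as a test function. This gives
$$
\frac1{2\lambda}\int_B\psi|\nabla v|^2\le\EE(v,v\psi)-\frac12\EE(v^2,\psi)
\le m\int_B\psi\,(|b||\nabla v|+|g|)+\frac{m^2}2 .
$$
The left side is finite. By \eqref{e:Green}, $\int\psi|b|^2\le C$ and $\int\psi|g|\le C[g]_B$. Young's inequality now gives
$\int\psi|\nabla v|^2\le C(m+[g]_B)^2$. As $\phi$ is arbitrary, the lower bound in \eqref{e:Green} yields
$\int_{\frac12B}k_{r_B/2}(y-z)|\nabla v(z)|^2dz\le C(m+[g]_B)^2$ for a.e.\ $y\in\frac12B$.
Fatou's lemma extends this to the closed ball.
\end{proof}

\begin{lemma}\label{L:trunc}
Let $D,U$ be open, $f\ge0$ and $c\in\R$. Suppose that $\LL_\delta u\ge-f$ in $D\cap U$ and $u<c$ on $U\setminus D$.
Then $v:=(u-c)^+$ satisfies $\LL_\delta v\ge-f\1_{\{u>c\}}$ in $U$.
\end{lemma}

\begin{proof}
For $0\le\psi\in C^1_c(D\cap U)$, test with $\psi\cdot(1\wedge nv)$. Drop the non-negative term in which the gradient falls
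on $1\wedge nv$, and let $n\to\infty$. We get
$\EE(v,\psi)\le\int_{\{u>c\}}(b\cdot\nabla u+\JJ_\delta u+f)\psi$.
Since $\JJ_\delta u\le\JJ_\delta v$ on $\{u>c\}$ and $\JJ_\delta v\ge0$ on $\{u\le c\}$, the claim holds in $D\cap U$.
It also holds in the open set $\{u<c\}$, where $v=0$ and $\JJ_\delta v\ge0$. These two open sets cover $U$.
\end{proof}

For $u\in C_b(\R^d)$ and $B=B(x,r)$ with $r\le1$, define
\begin{align*}
\Gamma_\delta u(z)&:=\sup_{s\ge\delta}\frac1{\omega(s)}\sup_{y\in B(z,s)}(u(y)-u(z)),\qquad
T(u,B):=\sup_{s\ge r}\frac{r^\theta}{\omega(s)}\osc_{B(x,s)}u,\\
\Phi(u,B)&:=[(\Gamma_\delta u)^q]_B^{1/q}+[|\nabla u|^2]_B^{1/2},
\end{align*}
the last when $u\in W^{1,2}_\loc(B)$. Note that $\Gamma_\delta u$ sees only upward increments. It satisfies
$0\le\Gamma_\delta u\le2\delta^{-\theta}\|u\|_\infty$ and $\JJ_\delta u\le V\Gamma_\delta u$.
Clearly $T(u,B)\le\osc_{\R^d}u$. From $\omega(ts)\le t\omega(s)$ for $t\ge1$ we get
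\begin{equation}\label{e:T}
\osc_{tB}u\le t\,T(u,B)\quad(t\ge1),\qquad T(u,B')\le20\,T(u,B)\quad(B'\subset10B,\ r\le1/10).
\end{equation}
Given a weight $w$ on $U$, we write $a(B):=[w]_B^{1/q}$. We say that $w$ {\it controls} $f$ on $U$ if $[f]_B\le a(B)$ for all
balls $B\subset U$. If $|f|\le N$ and $r_U\le1$, then $f$ is controlled by a constant weight with $a(B)=c_dNr_B^\theta$.

The following is the main estimate of the paper.

\begin{thm}\label{T:key}
For every $\Lambda\ge1$ there are $K\ge1$ and $r_0\in(0,1/10]$, independent of $\delta$, with the following property.
Let $B$ be a ball of radius $r\le r_0$, let $f\ge0$ be controlled on $10B$ by a $\Lambda$-weight $w$, and let
$\LL_\delta u\ge-f$ in $10B$. Then
\begin{equation}\label{e:key}
\Phi(u,B)\le K\big(T(u,B)+a(10B)\big).
\end{equation}
Moreover, $\bL u\ge-g$ in $B$, where $g:=f+|b||\nabla u|+V\Gamma_\delta u$ satisfies
\begin{equation}\label{e:key2}
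[g]_B\le K\eta(r)T(u,B)+C\,a(10B).
\end{equation}
\end{thm}

\begin{proof}
We choose $K$ and $r_0$ at the end, with $K\eta(4r_0)\le1$. By H\"older's inequality,
\begin{equation}\label{e:g}
[g]_{B'}\le a(B')+\eta(r_{B'})\Phi(u,B')\qquad\hbox{for all balls }B'\subset10B .
\end{equation}
So \eqref{e:key} implies \eqref{e:key2}, with $C$ independent of $K$.
Fix $\delta$. We prove \eqref{e:key} for radius $r$ assuming either that $r<20\delta$, or that the theorem is known,
for all $u,f,w$, on balls of radius at most $r/10$. Finitely many such steps cover all $r\le r_0$.

Let $\mathcal B$ be the family of balls $B'$ with $10B'\subset10B$, and let $Q:=\sup_{B'\in\mathcal B}\Phi(u,B')$.
We have $\LL^0u\ge-f-V\Gamma_\delta u$, and $\Gamma_\delta u$ is bounded. Hence $Q<\infty$ by Lemma \ref{L:local}(iv) and (K2).
Fix $B'\in\mathcal B$. Let $\rho\le r$ be its radius and $T':=T(u,B')$. Let $h:=\MM(\1_{2B'}|\nabla u|)$, where $\MM$ is the
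Hardy--Littlewood maximal operator.

\smallskip
{\it Step 1. A pointwise bound.} Let $z\in B'$ be a Lebesgue point of $w$, and put $v:=(u-u(z))^+$.
By Lemma \ref{L:trunc}, $\LL_\delta v\ge-f$ in $10B$.
Consider $s\in[\delta,\rho/20]$; there is no such $s$ if $r<20\delta$.
Then $2s\le r/10$ and $B(z,20s)\subset2B'$, so the induction hypothesis applies to $v$ on $B(z,2s)$.
Because $v\ge0$ and $v(z)=0$, the oscillation of $v$ on a ball centered at $z$ equals its supremum there. Therefore
$$
T(v,B(z,2s))\le(2s)^\theta\,\Gamma_\delta u(z).
$$
Also $a(B(z,20s))\le(20s)^\theta(\Lambda w(z))^{1/q}$, since $w$ is a $\Lambda$-weight.
Lemma \ref{L:local}(i) and \eqref{e:key2} for $v$ give
$$
\sup_{B(z,s)}v\le C\big\langle|u-u(z)|\big\rangle_{B(z,2s)}+CK\eta(r_0)s^\theta\Gamma_\delta u(z)+Cs^\theta(\Lambda w(z))^{1/q}.
$$
The mean on the right is at most $\osc_{2B'}u\le2T'$. It is also at most $Csh(z)$, by the Poincar\'e inequality summed
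over the balls $B(z,2^{1-j}s)$, $j\ge0$, and the continuity of $u$. So it is at most $C(T')^{1-\theta}s^\theta h(z)^\theta$.

For $s>\rho/20$, the ball $B(z,s)$ lies in the ball of radius $21s$ concentric with $B'$. Thus
$\sup_{B(z,s)}v\le21\omega(s)\rho^{-\theta}T'$. Dividing by $\omega(s)$ and taking the supremum over $s\ge\delta$, we obtain
$$
\Gamma_\delta u(z)\le C_1\Big(\rho^{-\theta}T'+(T')^{1-\theta}h(z)^\theta+(\Lambda w(z))^{1/q}+K\eta(r_0)\Gamma_\delta u(z)\Big)
$$
with $C_1\ge1$. We require that $2C_1K\eta(4r_0)\le1$. As $\Gamma_\delta u(z)<\infty$, the last term can be absorbed:
\begin{equation}\label{e:point}
\Gamma_\delta u\le2C_1\Big(\rho^{-\theta}T'+(T')^{1-\theta}h^\theta+(\Lambda w)^{1/q}\Big)\qquad\hbox{a.e.\ in }B'.
\end{equation}
The constant $K$ no longer appears.

\smallskip
{\it Step 2. Integration.} We have $\MM k\le Ck$. Indeed, on $B(z,s)$ with $s\le|z|/2$ one has $k\le Ck(z)$, while for $s>|z|/2$
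one has $\langle k\rangle_{B(z,s)}\le\langle k\rangle_{B(0,s)}\le Ck(z)$.
The Fefferman--Stein inequality \cite{FS} states that $\int(\MM F)^2W\le C\int F^2\,\MM W$ for $W\ge 0$. With $W=k_\rho(y-\cdot)$
it gives $[h^2]_{B'}\le C[|\nabla u|^2]_{2B'}$. Since $\theta q=2$, \eqref{e:point} and (K1) imply
$$
[(\Gamma_\delta u)^q]_{B'}^{1/q}\le C\Big(T'+(T')^{1-\theta}[|\nabla u|^2]_{2B'}^{\theta/2}+\Lambda^{1/q}a(B')\Big).
$$
The middle term is at most $T'+[|\nabla u|^2]_{2B'}^{1/2}$. By Lemma \ref{L:local}(iv) on $4B'$, \eqref{e:T} and \eqref{e:g},
$$
[|\nabla u|^2]_{2B'}^{1/2}\le C\big(T'+a(4B')+\eta(4r_0)\Phi(u,4B')\big).
$$
Combining these bounds with \eqref{e:T} and (K2), we get
\begin{equation}\label{e:step2}
\Phi(u,B')\le C\big(T(u,B)+\Lambda^{1/q}a(10B)+\eta(4r_0)\Phi(u,4B')\big).
\end{equation}

\smallskip
{\it Step 3. Absorption.} Cover $4B'$ by at most $C$ balls $B_i$ of radius $\rho/2$ with centers in $4B'$.
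Then $10B_i\subset9B'$, so $B_i\in\mathcal B$. By (K2), $\Phi(u,4B')\le CQ$. Taking the supremum in \eqref{e:step2} gives
$$
Q\le C_2\big(T(u,B)+\Lambda^{1/q}a(10B)+\eta(4r_0)Q\big),
$$
where $C_2\ge1$ does not depend on $K$. Now set $K:=2C_2\Lambda^{1/q}$, and choose $r_0\le1/10$ with $2C_1K\eta(4r_0)\le1$.
Then $C_2\eta(4r_0)\le1/2$. Since $Q<\infty$ and $B\in\mathcal B$, \eqref{e:key} follows.
\end{proof}

When $f$ is bounded we use Theorem \ref{T:key} with a constant weight and $\Lambda=\Lambda_0$.

\begin{lemma}\label{L:Holder}
Let $R>0$, $0<\gamma\le\theta$ and $\gamma<\gamma_0$. If $\LL_\delta u=-f$ in $B(x,R)$ and $|f|\le N$, then
$$
|u(y)-u(x)|\le C_*(\|u\|_\infty+N)|x-y|^\gamma\qquad\hbox{for all }y\in\R^d,
$$
with $C_*$ independent of $x$, $u$, $f$ and $N$.
\end{lemma}

\begin{proof}
Let $m(t):=\sup_{s\ge t}(1\wedge s)^{-\gamma}\osc_{B(x,s)}u$, which is finite for $t>0$.
Let $B=B(x,r)$ with $r\le r_0\wedge(R/10)$. Since $\gamma\le\theta$, we have $T(u,B)\le r^\gamma m(r)$.
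Theorem \ref{T:key} for $u$ and $-u$ shows that $\bL u=-g$ in $B$ with $[g]_B\le2K\eta(r)r^\gamma m(r)+CNr^\gamma$.
By Lemma \ref{L:local}(iii),
$$
(\eps r)^{-\gamma}\osc_{\eps B}u\le C\big(\eps^{\gamma_0-\gamma}+K\eps^{-\gamma}\eta(r)\big)m(r)+C\eps^{-\gamma}N .
$$
Choose $\eps$, and then $r_1$, so that the coefficient of $m(r)$ is at most $1/2$ for $r\le r_1$.
For $t<\eps r_1$ we get $m(t)\le\max\{m(\eps r_1),\frac12m(t)+C\eps^{-\gamma}N\}$. Hence $m(t)\le C_*(\|u\|_\infty+N)$ for all $t>0$.
\end{proof}

Next we prove a maximum principle that is uniform in $\delta$. For $\Lambda\ge1$ and $R\in(0,1]$, let $\|f\|_{\Lambda,R}$ be the
infimum of the numbers $N$ such that, on every ball $U$ of radius $R$, $f$ is controlled by some $\Lambda$-weight with $a(U)\le N$.

\begin{prop}\label{P:max}
Let $D$ be a bounded open set, $\alpha\ge0$ and $f\ge0$. If $(\alpha-\LL_\delta)u\le f$ in $D$ and $u\le0$ on $D^c$, then
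$$
u\le C_*\|f\1_{\{u>0\}}\|_{\Lambda,R},
$$
where $C_*$ depends only on $\LL$, $\theta$, $D$, $\Lambda$ and $R$.
\end{prop}

\begin{proof}
Let $N>\|f\1_{\{u>0\}}\|_{\Lambda,R}$ and $M:=\sup u^+$. In the open set $\{u>0\}$ we have $\LL_\delta u\ge-f$.
By Lemma \ref{L:trunc}, $\LL_\delta(u-c)^+\ge-f\1_{\{u>0\}}$ in $\R^d$ for each $c>0$.

Fix $r>0$ with $6r\le r_0\wedge(R/10)$ and $CK\eta(6r)\le c_0$, where $C$ is the constant of Lemma \ref{L:local}(ii).
After a translation, $D\subset\{0<x_1<nr\}$ for some integer $n$. Put $m_j:=\sup\{u^+(x):x_1\le jr\}$, so that $m_0=0$ and $m_n=M$.
We claim that
\begin{equation}\label{e:slab}
M-m_{j+1}\ge c_0(M-m_j)-CN .
\end{equation}
This is clear if $m_j=M$. Otherwise take $c\in(m_j,M)$ and $v:=(u-c)^+$, so that $0\le v\le M-c$.
If $x_1\le(j+1)r$, then $v$ vanishes on $B(x-2re_1,r)\subset B(x,3r)$.
Lemma \ref{L:local}(ii) and \eqref{e:key2} on $B(x,6r)$ give
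$$
u^+(x)\le c+v(x)\le c+(1-c_0)(M-c)+CN .
$$
Letting $c\downarrow m_j$ proves \eqref{e:slab}. Iterating it, we get $0=M-m_n\ge c_0^nM-2CN$.
\end{proof}

The last two lemmas of this section let us pass from $\LL_\delta$ to $\LL$. Put
$$
V_\delta(x):=\int_{\{|x-y|<\delta\}}|x-y|^\theta J(x,dy).
$$
Then $V_\delta\le V$, and $V_\delta\to0$ pointwise as $\delta\to0$.

\begin{lemma}\label{L:small}
Let $F\subset\R^d$ be compact.
\begin{itemize}
\item[\rm(i)] If $0\le W_n\le V$ and $W_n\to0$ pointwise on $F$, then $\|\1_FW_n\|_{\Lambda_0,1}\to0$.
\item[\rm(ii)] If $u\in C_b(\R^d)$ is admissible in a neighborhood of $F$, then there are $\Lambda$ and $R$ such that
$\|\1_F(\JJ-\JJ_\delta)u\|_{\Lambda,R}\to0$ as $\delta\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
For $W\ge0$ let $\eps(W):=\sup_{r_B\le1}[\1_FW^p]_B^{1/p}$. If $w$ is a $\Lambda$-weight on a ball of radius at most $1$,
H\"older's inequality shows that $\1_FWw^{1/q}$ is controlled there by the $\Lambda$-weight $\eps(W)^qw$.
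By (K3), $\eps(W_n)\to0$ and $\eps(V_\delta)\to0$. Taking $w=1$ proves (i).

For (ii), cover $F$ by finitely many balls $U_i$ as in Definition \ref{D:adm}, with weights $w_i$ and common constants $N,\Lambda$.
Choose $R\le 1$ so that each ball of radius $R$ that meets $F$ lies in some $U_i$.
On $U_i$ we have $|(\JJ-\JJ_\delta)u|\le NV_\delta w_i^{1/q}$ a.e. So the quantity in (ii) is at most
$CN\eps(V_\delta)\max_i[w_i]_{U_i}^{1/q}$.
\end{proof}

\begin{lemma}\label{L:limit}
Let $D$ be open, $\alpha\ge0$, $f$ bounded and $\delta_n\to0$. Suppose that $(\alpha-\LL_{\delta_n})u_n=f$ in $D$,
that $\sup_n\|u_n\|_\infty<\infty$, and that $u_n\to u$ locally uniformly on $\R^d$.
Then $u$ is an admissible weak solution of $(\alpha-\LL)u=f$ in $D$.
\end{lemma}

\begin{proof}
Fix a ball $U$ with $r_U\le r_0$ and $10U\subset D$. Put
$$
\Gamma^{(n)}:=\Gamma_{\delta_n}u_n\vee\Gamma_{\delta_n}(-u_n),\qquad
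\Gamma(x):=\sup_{y\ne x}\frac{|u(y)-u(x)|}{\omega(|x-y|)} .
$$
Then $\Gamma\le\liminf_n\Gamma^{(n)}$ pointwise. For every ball $B\subset U$ of radius $r$, Theorem \ref{T:key} for $\pm u_n$ gives
\begin{equation}\label{e:un}
[(\Gamma^{(n)})^q]_B^{1/q}+[|\nabla u_n|^2]_B^{1/2}\le C_*\big(T(u_n,B)+r^\theta\big).
\end{equation}
Treating $s\le1$ and $s>1$ separately in the definition of $T$, we see that $\limsup_nT(u_n,B)\le T(u,B)+C_*r^\theta$.
By Fatou's lemma, $[\Gamma^q]_B\le C_*(T(u,B)+r^\theta)^q<\infty$.
On the other hand, $T(u,B)\le4r^\theta\Gamma(z)$ for every $z\in B$.
Hence $w:=1+\Gamma^q$ satisfies $[w]_B\le C_*r^2\inf_Bw$. So $w$ is a weight on $U$, and $u$ is admissible.
Also $\int|u(y)-u(\cdot)|J(\cdot,dy)\le V\Gamma\in L^1(U)$.

By \eqref{e:un} with $B=U$, the sequence $\Gamma^{(n)}$ is bounded in $L^q(U)$, and $u_n\to u$ weakly in $W^{1,2}(U)$.
Since $b\in L^2(U)$, the local terms of the equation converge. If $\delta_n<\eps<1$, then
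$$
|\JJ_{\delta_n}u_n-\JJ u|\le|\JJ_\eps(u_n-u)|+V_\eps\,(\Gamma^{(n)}+\Gamma).
$$
The first term on the right tends to $0$ in $L^1(U)$ by dominated convergence. The $L^1(U)$ norm of the second is at most
$C_*\|V_\eps\|_{L^p(U)}$, which tends to $0$ with $\eps$. Thus $\JJ_{\delta_n}u_n\to\JJ u$ in $L^1(U)$, and the equation holds in $U$.
\end{proof}

\section{Diffusion with jumps of finite variation}\label{S:3}

We construct the process generated by $\LL$ as a limit of the laws $\bP^\delta_x$. We write $X$ for the coordinate process on the
Skorokhod space of $\R^d$-valued paths. First we need exit time bounds that are uniform in $\delta$.

\begin{lemma}\label{L:exit}
\begin{itemize}
\item[\rm(i)] For each $\rho>0$, $\ \sup_{\delta,x}\bP^\delta_x(\tau_{B(x,\rho)}\le t)\to0$ as $t\to0$.
\item[\rm(ii)] For each $\alpha>0$ and compact $F$, $\ \sup_\delta\sup_{x\in F}\E^\delta_x[e^{-\alpha\tau_{B(0,R)}}]\to0$ as $R\to\infty$.
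\item[\rm(iii)] For each bounded open set $D$, $\ \sup_{\delta,x}\E^\delta_x\tau_D<\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $B=B(x,r)$ with $r\le r_0\wedge(\rho/10)$, and let $h(y):=\E^\delta_y[e^{-\tau_{10B}/t}]$.
Then $0\le h\le1$, and $\LL_\delta h=h/t\ge0$ in $10B$ by Proposition \ref{P:finite}.
Apply Theorem \ref{T:key} with $f=w=0$. We get $[|\nabla h|^2]_B\le K^2$, and $\bL h\ge h/t-g$ in $B$ with $[g]_B\le K\eta(r)$.
Test this inequality with a cut-off function equal to $1$ on $\frac12B$. By (K1), $\langle h\rangle_{\frac12B}\le c(r)t$, where
$c(r)$ does not depend on $x$ or $\delta$. Lemma \ref{L:local}(i) on $\frac12B$ gives
$$
\bP^\delta_x(\tau_{B(x,\rho)}\le t)\le e\,h(x)\le C\,c(r)\,t+CK\eta(r).
$$
Let $t\to0$ and then $r\to0$.

(ii) The quantity in (ii) decreases in $R$. Call its limit $\ell(F)$, and let $\ell:=\sup_F\ell(F)\le1$.
By (i), $\beta:=\sup_{\delta,x}\E^\delta_x[e^{-\alpha\tau_{B(x,1)}}]<1$.
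Given $F$, take a ball $U\supset F+B(0,1)$. For large $n$, take a continuous $\varphi_n$ with
$\1_{B(0,n+1)^c}\le\varphi_n\le\1_{B(0,n)^c}$. The function $v(x):=\E^\delta_x[\varphi_n(X_{\tau_U})]-\varphi_n(x)$ vanishes off $U$
and satisfies $\LL_\delta v\ge-J(\cdot,B(0,n)^c)$ in $U$. By Proposition \ref{P:max} and Lemma \ref{L:small}(i),
$$
\eps_n:=\sup_\delta\sup_{x\in U}\bP^\delta_x(|X_{\tau_U}|>n+1)\to0 .
$$
The strong Markov property at $\tau_U$ gives $\ell(F)\le\eps_n+\beta\,\ell\big(\overline{B(0,n+1)}\big)\le\eps_n+\beta\ell$.
Hence $\ell\le\beta\ell$, and $\ell=0$.

(iii) We may assume that $D$ is a ball. Apply Proposition \ref{P:max} to $\E^\delta_x\tau_D$ with $f=1$.
\end{proof}

We can now prove the main result of this section.

\begin{thm}\label{T:process}
Assume \eqref{e:H} with $\theta\in(0,1]$.
\begin{itemize}
\item[\rm(i)] As $\delta\to0$, $\bP^\delta_x$ converges weakly to a law $\bP_x$ for every $x\in\R^d$, and
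$\{X_t,t\ge0;\bP_x,x\in\R^d\}$ is a conservative Hunt process. For $\alpha>0$ and $f\in C_b(\R^d)$, the function
$R_\alpha f(x):=\E_x\int_0^\infty e^{-\alpha t}f(X_t)dt$ is the only admissible weak solution of $(\alpha-\LL)u=f$ in $\R^d$.
\item[\rm(ii)] Let $Y$ be a Hunt process on $\R^d$ whose resolvent, for all large $\alpha$, maps each $f\in C_b(\R^d)$ to an admissible
weak solution of $(\alpha-\LL)u=f$ in $\R^d$. Then $Y$ and $X$ have the same law.
\item[\rm(iii)] $R_\alpha$ maps bounded Borel functions to bounded H\"older continuous functions.
\end{itemize}
\end{thm}

\begin{proof}
(i) We first show that the equation has at most one admissible solution. Let $u$ be an admissible weak solution of
$(\alpha-\LL)u=0$ in $\R^d$. Let $D=B(0,n)$ and $h_\delta(x):=\E^\delta_x[e^{-\alpha\tau_D}]$.
Then $v:=u-\|u\|_\infty h_\delta$ is non-positive on $D^c$, and $(\alpha-\LL_\delta)v=(\JJ-\JJ_\delta)u$ in $D$.
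Proposition \ref{P:max} and Lemma \ref{L:small}(ii), with $F=\overline D$, give $u\le\|u\|_\infty\sup_\delta h_\delta$ on letting $\delta\to0$.
Letting $n\to\infty$, we get $u\le0$ by Lemma \ref{L:exit}(ii). The same holds for $-u$.

For existence, let $u_\delta(x):=\E^\delta_x\int_0^{\tau_{B(0,1/\delta)}}e^{-\alpha t}f(X_t)dt$.
It solves $(\alpha-\LL_\delta)u_\delta=f$ in $B(0,1/\delta)$, and $\alpha\|u_\delta\|_\infty\le\|f\|_\infty$.
By Lemma \ref{L:Holder}, every sequence $\delta_n\to0$ has a subsequence along which $u_\delta$ converges locally uniformly.
By Lemma \ref{L:limit} the limit is an admissible solution, so it does not depend on the subsequence. Call it $S_\alpha f$.
Let $R^\delta_\alpha$ be the resolvent of $\bP^\delta$. Lemma \ref{L:exit}(ii) shows that $R^\delta_\alpha f-u_\delta\to0$ locally uniformly. Hence
\begin{equation}\label{e:res}
R^\delta_\alpha f\to S_\alpha f\qquad\hbox{boundedly and locally uniformly.}
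\end{equation}

Fix $x$. Lemma \ref{L:exit}(ii) gives the compact containment condition for $\{\bP^\delta_x\}$.
Lemma \ref{L:exit}(i) and the strong Markov property give Aldous' condition \cite{Al}. So this family is tight.
Under $\bP^\delta_x$, the process $R^\delta_\alpha f(X_t)-\int_0^t(\alpha R^\delta_\alpha f-f)(X_s)ds$ is a martingale.
By \eqref{e:res} and compact containment, every limit point as $\delta\to0$ solves the martingale problem for
$$
\mathcal A:=\{(S_\alpha f,\ \alpha S_\alpha f-f):\alpha>0,\ f\in C_b(\R^d)\}\subset C_b(\R^d)\times C_b(\R^d).
$$
Any solution of this martingale problem with initial law $\mu$ satisfies
$\E\int_0^\infty e^{-\alpha t}f(X_t)dt=\int S_\alpha f\,d\mu$. Thus its one-dimensional distributions are determined by $\mu$.
By \cite[Theorem 4.4.2]{EK}, this implies that the solution is unique and strong Markov. In particular $\bP^\delta_x$ converges to a law
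$\bP_x$, which is measurable in $x$, and $R_\alpha f=S_\alpha f$.
By right continuity of the paths, $\alpha S_\alpha f\to f$ boundedly and pointwise as $\alpha\to\infty$.
So the domain of $\mathcal A$ separates probability measures. This implies quasi-left continuity, by \cite[Theorem 4.3.12]{EK}.

(ii) By (i), the resolvents of $X$ and $Y$ agree on $C_b(\R^d)$ for large $\alpha$.
Inverting the Laplace transform, we find that the two processes have the same transition function.

(iii) Lemma \ref{L:Holder} for $u_\delta$ gives $|R_\alpha f(x)-R_\alpha f(y)|\le C_*\|f\|_\infty|x-y|^\gamma$ for $f\in C_b(\R^d)$.
This bounds the total variation of $R_\alpha(x,\cdot)-R_\alpha(y,\cdot)$, so it holds for all bounded Borel $f$.
\end{proof}

\begin{remark}
We do not claim that $X$ preserves the continuous functions vanishing at infinity. That is asserted for $\theta=0$ in
\cite[Theorem 2.5(iii)]{CP}, but it needs a further condition on the large jumps, and we have not used it.
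If $\LL^0=\frac12\Delta$ and $J(x,\cdot)$ is the unit mass at $0$ for all $x\ne0$, then $R_1f(x)\ge\frac12R_1f(0)$ for all $x$ and all $f\ge0$.
Compare \cite[Example 4.3]{KK}.
\end{remark}

\section{Dirichlet problem and representation of its solution}\label{S:4}

Let $D$ be a bounded regular domain and $\varphi\in C_b(D^c)$. By Proposition \ref{P:finite},
$$
u_\delta(x):=\E^\delta_x[\varphi(X_{\tau_D})]
$$
is the weak solution of $\LL_\delta u_\delta=0$ in $D$ with $u_\delta=\varphi$ on $D^c$. Clearly $\|u_\delta\|_\infty\le\|\varphi\|_\infty$.
We first show that the boundary values are attained uniformly in $\delta$.

\begin{lemma}\label{L:bdry}
For every $z\in\partial D$, $\ \sup_\delta|u_\delta(x)-\varphi(z)|\to0$ as $x\to z$.
\end{lemma}

\begin{proof}
It suffices to consider $x\in D$. By \cite{LSW}, $D$ is regular for $\bL$. So there is $H\in C(\overline D)$ that is $\bL$-harmonic in $D$ and
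equals $|\cdot-z|$ on $\partial D$. By the strong maximum principle, $H>0$ on $\overline D\setminus\{z\}$.

Let $\eps>0$. Take $B=B(z,r)$ with $r\le r_0$ so small that $\eta(r)\le\eps$ and $|\varphi-\varphi(z)|<\eps$ on $10B\setminus D$.
By Lemma \ref{L:trunc}, $v:=(u_\delta-\varphi(z)-\eps)^+$ satisfies $\LL_\delta v\ge0$ in the whole ball $10B$.
Since $0\le v\le2\|\varphi\|_\infty$, Theorem \ref{T:key} gives $\bL v\ge-g$ in $B$ with $g\ge0$ and $[g]_B\le2K\eps\|\varphi\|_\infty$.

Choose $\beta>0$, independent of $\delta$, with $\beta H\ge2\|\varphi\|_\infty$ on $\overline D\cap\partial B$.
The function $v-\beta H-G_Bg$ is an $\bL$-subsolution in $D\cap B$. It is bounded above by $v-\beta H$, which is continuous on
$\overline{D\cap B}$ and non-positive on $\partial(D\cap B)$. By the weak maximum principle, $v\le\beta H+G_Bg$ a.e.\ in $D\cap B$.
By continuity,
$$
u_\delta\le\varphi(z)+\eps+\beta H+CK\eps\|\varphi\|_\infty\qquad\hbox{everywhere in }D\cap B .
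$$
Let $x\to z$ and then $\eps\to0$. This gives the upper bound. The lower bound follows by replacing $\varphi$ with $-\varphi$.
\end{proof}

We now come to the main theorem. In it, $X$ is the process of Theorem \ref{T:process} if $\theta>0$, and that of
Proposition \ref{P:finite} if $\theta=0$.

\begin{thm}\label{T:main}
Assume \eqref{e:H} for some $\theta\in[0,1]$. Let $D\subset\R^d$ be a bounded regular domain and $\varphi\in C_b(D^c)$.
Then $\sup_x\E_x\tau_D<\infty$, the function
$$
u(x):=\E_x[\varphi(X_{\tau_D})]
$$
is continuous on $\R^d$, and it is the only admissible weak solution of $\LL u=0$ in $D$ with $u=\varphi$ on $D^c$.

If $\theta>0$, then moreover $u_\delta\to u$ uniformly on $\R^d$, and $u$ is locally $\gamma$-H\"older continuous in $D$ whenever
$0<\gamma\le\theta$ and $\gamma<\gamma_0$.
\end{thm}

\begin{proof}
The case $\theta=0$ is Proposition \ref{P:finite}. Let $\theta>0$.

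\smallskip
(i) {\it Uniqueness.} Let $v$ be the difference of two admissible solutions, and let $\eps>0$.
The set $F:=\{v\ge\eps\}$ is a compact subset of $D$, and $-\LL_\delta(v-\eps)=(\JJ-\JJ_\delta)v$ in $D$.
By Proposition \ref{P:max} and Lemma \ref{L:small}(ii), for suitable $\Lambda$ and $R$,
$$
v-\eps\le C_*\|\1_F(\JJ-\JJ_\delta)v\|_{\Lambda,R}\to0\qquad\hbox{as }\delta\to0 .
$$
Hence $v\le0$. By symmetry, $v=0$.

\smallskip
(ii) {\it Existence.} By Lemmas \ref{L:Holder} and \ref{L:bdry}, the family $\{u_\delta\}$ is equicontinuous at each point of $\overline D$.
Its members all equal $\varphi$ on $D^c$. So every sequence $\delta_n\to0$ has a subsequence along which $u_\delta$ converges uniformly on $\R^d$.
By Lemma \ref{L:limit}, the limit is an admissible solution. By (i), the whole family converges to this solution, which we call $\tilde u$.
Lemma \ref{L:Holder} gives its H\"older continuity.

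\smallskip
(iii) {\it Representation.} It remains to show that $\tilde u=u$. The exit point from $D$ is not a continuous function of the path,
so we stop slightly earlier. For a path $\xi$ and $s>0$, let
$$
\sigma_s(\xi):=\inf\{t\ge0:{\rm dist}(\xi_t,D^c)<s\}\le\tau_D(\xi).
$$
Fix $x\in D$ and $\delta_n\to0$. By Skorokhod's representation theorem, there are processes $\xi^n$ and $\xi$ with laws
$\bP^{\delta_n}_x$ and $\bP_x$ such that $\xi^n\to\xi$ a.s.\ in the Skorokhod topology.
Then $\sigma_{2s}(\xi)\le\liminf_n\sigma_s(\xi^n)$. Lemma \ref{L:exit}(iii) and Fatou's lemma give
\begin{equation}\label{e:sigma}
\E_x\sigma_s\le C_*\qquad\hbox{for all }s>0\hbox{ and }x\in D .
\end{equation}

We claim that, almost surely,
\begin{equation}\label{e:conv}
\xi^n_{\sigma_s(\xi^n)}\to\xi_{\sigma_s(\xi)}\qquad\hbox{for all but countably many }s .
\end{equation}
These positions are unchanged by time changes, so we may assume that $\xi^n\to\xi$ locally uniformly.
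For $0<\eps<s$ and large $n$ we then have $\sigma_{s+\eps}(\xi)\le\sigma_s(\xi^n)\le\sigma_{s-\eps}(\xi)$.
So the convergence holds if the monotone function $\sigma_\cdot(\xi)$ is constant near $s$. It also holds if $\sigma_\cdot(\xi)$ is continuous at $s$
and $\xi$ is continuous at $\sigma_s(\xi)$. The path $\xi$ has countably many jump times, and the preimage of each under $\sigma_\cdot(\xi)$
is an interval. Hence these two cases cover all but countably many $s$, which proves \eqref{e:conv}.

By the strong Markov property, $u_{\delta_n}(x)=\E^{\delta_n}_x[u_{\delta_n}(X_{\sigma_s})]$.
By \eqref{e:conv}, Fubini's theorem and the uniform convergence in (ii),
$$
\tilde u(x)=\E_x[\tilde u(X_{\sigma_s})]\qquad\hbox{for a.e.\ }s>0 .
$$
Let $s\downarrow0$ along a sequence of such values. Then $\sigma_s$ increases to some $\sigma\le\tau_D$, and $\E_x\sigma\le C_*$ by \eqref{e:sigma}.
By quasi-left continuity, $X_{\sigma_s}\to X_\sigma$ a.s. Since ${\rm dist}(X_{\sigma_s},D^c)\le s$, we get $X_\sigma\in D^c$, and so $\sigma=\tau_D$.
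Therefore $\E_x\tau_D\le C_*$ and $\tilde u(x)=\E_x[\varphi(X_{\tau_D})]$.
\end{proof}

In particular, if $0<\theta<\gamma_0$, then $u$ is the only weak solution that is locally $\theta$-H\"older continuous in $D$.

We close with three examples that show the limits of Theorem \ref{T:main}. In each of them $\LL^0=\frac12\Delta$ and $D=B(0,1)$.
We write $\delta_{\{y\}}$ for the unit mass at $y$.

\begin{example}[Admissibility cannot be dropped]\label{E:1}
Let $d\ge2$ and $\theta\in(0,1]$. We construct a kernel with $V\le1$ for which $\LL u=0$ in $D$ has a non-zero weak solution
$u\in C_b(\R^d)\cap W^{1,2}_0(D)$ that vanishes on $D^c$.

Let $G$ be the Green function of $-\Delta$ in $D$. Let $\phi$ be smooth, concave and non-decreasing on $[0,\infty)$, with $\phi(t)=t$ for
$t\le1/2$ and $\phi(t)=1$ for $t\ge2$; put $\phi(\infty)=1$. We define Lipschitz functions $v_n$ on $\R^d$, vanishing off $D$, by induction.
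Given $v_1,\dots,v_{n-1}$, choose $s_n>0$ with $s_n^\theta\le4^{-n}$ and $s_n\sum_{m<n}{\rm Lip}(v_m)\le4^{-n}$.
Choose a finite set $F_n\subset D$ that comes within distance $s_n$ of every point of $D$. In $D$, put
$$
v_n:=2^{-n}\phi\Big(\frac{4^{-n}}{\#F_n}\sum_{z\in F_n}G(\cdot,z)\Big).
$$
Since $d\ge2$, $v_n=2^{-n}$ near $F_n$. So $v_n$ is smooth on $\overline D$, and it is superharmonic in $D$ because $\phi$ is concave.
Computing the flux through $\partial D$ gives $\int_D(-\Delta v_n)=8^{-n}$. It follows that $\int v_n\le C8^{-n}$ and $\int|\nabla v_n|^2\le16^{-n}$.
Thus $u:=\sum_nv_n$ is continuous, non-zero and in $W^{1,2}_0(D)$. Also $f:=-\frac12\Delta u$ is a non-negative function in $L^1(D)$,
and $S:=\sum_n4^nv_n$ is finite a.e.

For $x\in D$, let $y_n(x)$ be the first nearest point to $x$ in a fixed enumeration of $F_n$. Then
$$
u(y_n(x))-u(x)\ge2^{-n}-4^{-n}-4^{-n}S(x),\qquad|y_n(x)-x|^\theta\le4^{-n}.
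$$
So, if $f(x)+S(x)<\infty$, there is a first $n$ with $u(y_n(x))-u(x)>f(x)|y_n(x)-x|^\theta$. Let $y(x)$ be the corresponding point, and set
$$
J(x,\cdot):=\frac{f(x)}{u(y(x))-u(x)}\,\delta_{\{y(x)\}} .
$$
For all other $x\in\R^d$ set $J(x,\cdot):=0$. Then $V\le1$, and $\int|u(y)-u(x)|J(x,dy)=\JJ u(x)=f(x)$ a.e.\ in $D$. Hence $\LL u=0$ in $D$.
\end{example}

\begin{example}[The exponent $2/(2-\theta)$ cannot be lowered]\label{E:2}
Let $d\ge2$ and $\theta\in[0,1]$. Let $J(x,\cdot):=d\,|x|^{-2}\delta_{\{0\}}$ for $0<|x|<1$, and $J(x,\cdot):=0$ otherwise.
Then $V(x)=d\,|x|^{\theta-2}$ on $D\setminus\{0\}$, so $V^s\in\K_d$ for every $0<s<2/(2-\theta)$.
The function $u(x):=(1-|x|^2)^+$ is Lipschitz, hence admissible, and it vanishes on $D^c$.
In $D\setminus\{0\}$ we have $\frac12\Delta u=-d$ and $\JJ u=d$. So $\LL u=0$ weakly in $D$, and uniqueness fails.
\end{example}

\begin{example}[The range of $\theta$]\label{E:3}
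Let $J(x,dy):=|x-y|^{-d-1}dy$. Then $V$ is bounded for every $\theta>1$. If $u\in W^{1,2}_\loc(D)$, then for a.e.\ $x\in D$ the mean of
$|u(y)-u(x)-\nabla u(x)\cdot(y-x)|$ over $y\in B(x,s)$ is $o(s)$. If $\nabla u(x)\ne0$ at such a point, each small dyadic annulus around $x$
contributes at least a fixed multiple of $|\nabla u(x)|$ to $\int|u(y)-u(x)|J(x,dy)$, and the integral diverges.
So every weak solution in the sense of Definition \ref{D:weak} is constant in $D$, and \eqref{e:DP} has no solution unless $\varphi$ is constant
on $\partial D$. For $\theta>1$ the jump term must therefore be compensated or symmetrized. We do not treat such operators here.
\end{example}

\end{document}
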